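# Truthful Packing Is Not Free: A Lower Bound for Black-Box Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Can every α-approximation algorithm for a packing problem be turned into an α-approximate truthful mechanism? We show that no efficient black-box transformation does this, for any α > 1. The result holds for single-parameter agents whose values are 1 or 2. It allows the transformation to be randomized, to be truthful only in expectation, to run the algorithm on arbitrary inputs, and to test arbitrary sets for feasibility. With $n$ agents, attaining ratio $\alpha+\epsilon$ requires $\exp(\Omega(\min\{n^{1/3},\epsilon^{-1/2}\}))$ queries. In particular, no transformation runs in time polynomial in $n$ and $1/\epsilon$.

Earlier lower bounds use constraints that are not downward closed, use algorithms with no worst-case guarantee, or restrict the queries. Our algorithm meets its guarantee on every input, and still hides the solutions that truthfulness demands.

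## 1 Introduction

In a packing problem, any subset of a feasible set of agents is feasible. When each agent privately knows its value for being served, the VCG mechanism is truthful and optimal, but it needs an exact solution to a problem that is usually intractable. An approximation algorithm can replace the exact solver only if it is monotone, meaning that a higher bid never lowers an agent's chance of being served.

Chekuri and Gamzu [6] start from the question of whether an α-approximation algorithm yields an α-approximate truthful mechanism. They show how to assemble truthful mechanisms for many bins from a single-bin algorithm that is monotone and loser-independent. These properties have to be established for each algorithm separately. It would be far better to have a generic procedure that takes any algorithm and returns a monotone one with the same ratio.

There are two reasons to hope for such a procedure in packing problems. First, a mechanism may always discard agents, which disables the known impossibility result for general single-parameter problems [5]. Second, an algorithm with a worst-case guarantee cannot easily conceal anything. The mechanism may delete or reweight agents as it pleases, and the algorithm must return a good solution every time.

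### 1.1 Our results

We prove that no such procedure exists.

**A lower bound.** Fix any α > 1, and consider a transformation that has query access to an α-approximation algorithm and to the feasibility constraint. If the resulting mechanism is truthful in expectation and has ratio at most $\alpha+\epsilon$, then the transformation makes
$$\exp\big(\Omega(\min\{n^{1/3},\epsilon^{-1/2}\})\big)$$
queries (Theorem 2.3). Hence preserving the ratio exactly takes $\exp(\Omega(n^{1/3}))$ queries, and polynomially many queries leave a ratio of $\alpha+\Omega(1/\log^2 n)$. The hard algorithm is deterministic and, given its hidden parameters, runs in polynomial time. The hard bids take only the values 1 and 2. The bound also tolerates small violations of monotonicity (Section 4.3).

**An upper bound.** A deterministic transformation preserves the ratio exactly with $2^{n+1}$ queries (Theorem 2.4). The obstruction is therefore one of efficiency.

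**What we do not prove.** The loss we establish for polynomial transformations tends to zero as $n$ grows. We do not rule out a polynomial transformation for each fixed ε, nor one that loses a constant factor. Like other black-box bounds, ours does not apply to mechanisms that inspect the algorithm's code.

### 1.2 Related work

Efficient transformations are known under extra assumptions. These include a pseudo-polynomial algorithm or an FPTAS [3, 7], an algorithm that verifies an integrality gap [13], and a symmetric constraint [12]. Babaioff, Lavi and Pavlov [1] handle arbitrary packing algorithms with a loss logarithmic in the range of the values. For the weaker goal of Bayesian truthfulness, Hartline and Lucier [10] lose only ε in expected welfare, in time polynomial in $n$ and $1/\epsilon$.

Chawla, Immorlica and Lucier [5] proved that transformations can lose a polynomial factor in the worst-case ratio, and Pass and Seth [15] gave a cryptographic strengthening. Their constructions depend on constraints that are not downward closed. Suksompong [16] took up the downward-closed case. He showed that welfare cannot be preserved on every input. He also showed that the worst-case ratio cannot be preserved if the transformation makes no feasibility queries and queries the algorithm only within Hamming distance $o(n)$ of the bids. Our theorem removes both restrictions and adds a quantitative gap.

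Gergatsouli, Lucier and Tzamos [9] and Banihashem, Hajiaghayi and Lucier [2] prove lower bounds for preserving expected welfare under a prior. The latter paper is the closest to ours, since it treats truthfulness in expectation under downward-closed constraints with two values. Its oracle returns the empty set on many queries. It therefore has no approximation ratio, and the result does not address the present question.

We borrow several ideas. Two solutions, each hidden from the input that reveals the other, appear in [5]. Raising one winner at a time appears in [16]. Summing the monotonicity constraints along such a chain, while charging for discarded agents, appears in [2]. Answering all typical queries as a less informed oracle would is standard; see, e.g., [8]. Our contribution is a construction in which this hiding coexists with a worst-case guarantee on every query.

## 2 The General Setting

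### 2.1 Preliminaries

There are $n$ agents and a downward-closed family $\mathcal F$ of *feasible* sets. In the terms of [6], this is a single bin with an arbitrary independence system. For a weight vector $w\ge 0$, write $w(S)=\sum_{i\in S}w_i$ and $\mathrm{OPT}(w)=\max_{S\in\mathcal F}w(S)$. An algorithm $\mathcal A$ is an *α-approximation* if $\mathcal A(w)\in\mathcal F$ and $w(\mathcal A(w))\ge \mathrm{OPT}(w)/\alpha$ for every $w\ge0$.

**Definition 2.1.** A *transformation* is a randomized procedure that knows $n$ and α and receives bids $v$. It may adaptively ask for $\mathcal A(w)$ for any $w\ge0$, and ask whether $S\in\mathcal F$ for any $S$. It must output a feasible set. It has *ratio* β if its expected welfare is at least $\mathrm{OPT}(v)/\beta$ for all $v$. It is *truthful* if it admits payments under which truthful bidding maximizes each agent's expected utility, whatever the other bids are. These requirements apply only when $\mathcal A$ is an α-approximation for $\mathcal F$.

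Computation between queries is unrestricted. We use only the following consequence of truthfulness, which follows by adding the incentive constraints of two values.

**Theorem 2.2.** ([14]) *In a truthful transformation, the probability that an agent is served is non-decreasing in its bid when the other bids are fixed.*

Our main result is the following.

**Theorem 2.3.** *For every α > 1 there is $c>0$ such that the following holds for all sufficiently large $n$ and all sufficiently small $\epsilon\ge0$. Every truthful transformation with ratio $\alpha+\epsilon$ makes at least $\exp(c\min\{n^{1/3},\epsilon^{-1/2}\})$ queries in the worst case. This remains true if truthfulness and the ratio are required only for bids in $\{1,2\}^n$.*

### 2.2 A lossless transformation

We first show how a transformation can exploit the worst-case guarantee. The argument is a brute-force version of the decomposition method of [4, 13].

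**Theorem 2.4.** *There is a deterministic truthful transformation with ratio α that makes at most $2^{n+1}$ queries.*

**Proof.** Maintain a list $\mathcal R$ of feasible sets, initially $\{\emptyset\}$, and a list of refuted sets, initially empty. Suppose some unrefuted set $S$ and some $w\ge0$ satisfy $w(S)>\alpha\max_{T\in\mathcal R}w(T)$. Query $\mathcal A(w)$. If $\alpha\, w(\mathcal A(w))\ge w(S)$, then $\mathcal A(w)$ is not yet in $\mathcal R$, and we add it. Otherwise $S$ is infeasible, and we refute it. Repeat while such a pair exists. Each query enlarges one of the two lists, so there are at most $2^{n+1}$ queries.

At the end, $\max_{T\in\mathcal R}w(T)\ge\mathrm{OPT}(w)/\alpha$ for all $w$. Since $\mathcal R$ does not depend on the bids, the VCG mechanism over $\mathcal R$ is truthful and has ratio α. ∎

### 2.3 The plan of the lower bound

The optimum in our instance is a hidden set that the transformation never finds. To collect a $1/\alpha$ fraction of its value, the transformation must often use one of two smaller hidden sets, $Z$ or $X$. The set $Z$ contains a group $I$ of agents, and $X$ avoids $I$.

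We raise the bids of random members of $I$, one at a time. On the first bid profile the algorithm reveals only $Z$, and on the last it reveals only $X$. Monotonicity prevents the transformation from moving from $Z$ to $X$ unless it gives up welfare along the way.

The difficulty lies in queries that could be asked from both the first and the last profile. The algorithm must answer them well without revealing either set. We show that on every such query, a public set is good enough.

## 3 The Hard Instance

### 3.1 The construction

Fix α > 1 and let ℓ be a sufficiently large integer. Asymptotic notation refers to $\ell\to\infty$, with constants that may depend on α. Set
$$R=2\cdot10^6\,\ell,\quad g=\lceil400\alpha\rceil R^2,\quad b=200g,\quad h=1200g,\quad m=\frac{4g^2}{\ell},\quad f=\frac gm=\frac{\ell}{4g}.$$
Thus $R=\Theta(\ell)$, the numbers $g,b,h$ are $\Theta(\ell^2)$, and $m=\Theta(\ell^3)$.

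**Main agents.** There is a set $N$ of $2m$ main agents, publicly split into halves $N_1$ and $N_2$. Independently of this split, $N$ is partitioned uniformly at random into six hidden classes.

| Class | $K$ | $J$ | $C$ | $I$ | $D$ | $O$ |
|---|---|---|---|---|---|---|
| Size | $h-R$ | $R$ | $m-h-g$ | $g$ | $g$ | $m-g$ |
| Initial bid | 2 | 2 | 1 | 1 | 1 | 1 |
| In $Z$ | yes | yes | yes | yes | no | no |
| In $X$ | yes | no | yes | no | yes | no |

That is, $Z=K\cup J\cup C\cup I$ and $X=K\cup C\cup D$. Note that $|Z|=m$. Let $H=K\cup J$. We define two families of subsets of $N$.

- The public family $\mathcal G$ consists of all sets of at most $m-g$ agents, and all sets with at most $b$ agents outside $N_i$ for some $i\in\{1,2\}$.
- The hidden family $\mathcal Y$ consists of all sets with at most $R$ agents outside $Z$.

**Reserve agents.** These agents calibrate the ratio to α. Let
$$d=m+h-3R,\qquad k=\lceil d/(\alpha-1)\rceil,\qquad z=\lfloor\alpha k+(\alpha-1)d\rfloor.$$
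Then $z\ge k+d$. There is a set $U$ of $2z$ reserve agents, all of whom bid 1. A hidden subset $Q\subseteq U$ of size $z$ is chosen uniformly and independently. The total number of agents is $\Theta(\ell^3)$.

**Feasibility.** A set $S\subseteq N\cup U$ belongs to $\mathcal F$ if one of the following holds:

- (F1) $|S\cap U|\le k$, and $S\cap N$ is in $\mathcal G$, is in $\mathcal Y$, or is a subset of $X$.
- (F2) $S\subseteq U$ and $|S|\le k+d$.
- (F3) $S\subseteq X\cup Q$.

This family is downward closed. Let $\mathcal F^\circ$ be the family defined by (F1) and (F2) alone.

**Bid profiles.** Let $i_1,\dots,i_R$ be a uniformly random sequence of distinct members of $I$, and let $P=\{i_1,\dots,i_R\}$. In profile $v^j$, for $0\le j\le R$, the agents of $H\cup\{i_1,\dots,i_j\}$ bid 2 and all others bid 1. Neither $\mathcal F$ nor the algorithm will depend on this sequence.

### 3.2 Typical queries

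**Definition 3.1.** A set $W\subseteq N$ is *$Z$-typical* if
$$|W\cap D|\le 2f|W\setminus Z|+\ell,\tag{1}$$
$$|W\cap I|\le 4f|W\cap Z|+\ell,\tag{2}$$
$$|W\cap J|\ge \tfrac{R}{2h}|W\cap K|-\ell,\tag{3}$$
$$|W\cap I|\ge \tfrac f2|W\cap C|-\ell.\tag{4}$$
It is *$X$-typical* if
$$|W\cap D|\ge\tfrac f2|W\cap C|-\ell,\tag{5}$$
$$|W\cap P|\ge\tfrac14|W\cap J|-\ell,\tag{6}$$
$$|W\cap I|\ge\tfrac f3|W\cap O|-\ell.\tag{7}$$
Given $w\ge0$, order $N$ by non-increasing weight, breaking ties by index. The vector $w$ is *$Z$-typical* (respectively, *$X$-typical*) if all prefixes of this order, and their complements in $N$, are.

An observer who knows only $H$ and $Z$ can hardly produce anything but $Z$-typical queries. The same goes for $X$-typical queries and an observer who knows only $K$, $X$ and $J\cup P$.

**Lemma 3.2.** *Conditioned on $(H,Z)$, a fixed set or vector fails to be $Z$-typical with probability at most $16me^{-\ell}$. Conditioned on $(K,X,J\cup P)$, it fails to be $X$-typical with probability at most $16me^{-\ell}$.*

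**Proof.** By Lemma A.1, a hypergeometric variable with mean μ exceeds $2\mu+\ell$ with probability at most $e^{-\ell}$. It falls below $\mu/2-\ell$ with probability at most $e^{-\ell}$ as well.

Given $(H,Z)$, the sets $D$, $I$ and $J$ are uniform subsets of $N\setminus Z$, $C\cup I$ and $H$, respectively. These three supersets are determined by the conditioning. The densities are $f$, $g/(m-h)\in[f,2f]$ and $R/h$. Hence each of (1)–(4) fails with probability at most $e^{-\ell}$.

Given $(K,X,J\cup P)$, the sets $D$, $P$ and $I\setminus P$ are uniform subsets of $C\cup D$, $J\cup P$ and $(I\setminus P)\cup O$, respectively. These supersets are again determined. The densities are $g/(m-h)\ge f$, $1/2$ and $(g-R)/(m-R)\ge2f/3$. Hence each of (5)–(7) fails with probability at most $e^{-\ell}$.

A vector involves at most $4m$ sets, and a union bound completes the proof. ∎

### 3.3 The algorithm

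Given $w$, we use the order of Definition 3.1 to form four sets:

- $G_0$ consists of the first $m-g$ agents of $N$.
- For $i\in\{1,2\}$, $G_i$ consists of $N_i$ and the first $b$ agents of $N\setminus N_i$.
- $Y$ consists of $Z$ and the first $R$ agents of $N\setminus Z$.

The first three belong to $\mathcal G$, and $Y\in\mathcal Y$. Let $U_t$ denote the $t$ heaviest reserve agents. All ties are broken by a fixed public rule.

---
**Algorithm 1** Switch

**Input:** A weight vector $w\ge0$
**Output:** A feasible set

1: **let** $G$ be the heaviest of $G_0,G_1,G_2$
2: **if** $w$ is $Z$-typical **then** $B\leftarrow Y$ **else** $B\leftarrow X$
3: **if** $w(B)\le w(G)$ **then** $B\leftarrow G$
4: **return** the heavier of $B\cup U_k$ and $U_{k+d}$

---

We denote this algorithm by $\mathcal A$. Let $\mathcal A_Z$ be the variant that always sets $B\leftarrow Y$ in line 2, and let $\mathcal A_X$ be the variant that always sets $B\leftarrow X$. The only hidden information used by $\mathcal A_Z$ is $Z$, and the only hidden information used by $\mathcal A_X$ is $X$.

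We compare weights one prefix at a time. The restriction of $w$ to $N$ is a non-negative combination of the indicator vectors of its prefixes. Therefore, a linear inequality between the weights of some sets holds whenever it holds for their intersection sizes with every prefix $S$.

For a fixed prefix $S$, write
$$a=|S\setminus Z|,\qquad a'=|Z\setminus S|,\qquad e(V)=|V\cap S|-|Z\cap S|\ \text{ for } V\subseteq N.$$
The definitions give
$$e(Y)=\min\{R,a\},\qquad e(G_0)=\min\{a,\,a'-g\},\qquad e(X)\le|S\cap D|-|S\cap I|.\tag{8}$$

The first lemma says that the algorithm need not reveal $X$ on $Z$-typical queries.

**Lemma 3.3.** *If $w$ is $Z$-typical then $w(X)\le\max\{w(Y),w(G_0)\}$.*

**Proof.** Let $\mu=4f=\ell/g$. Fix a prefix $S$ and put $M=(1-\mu)e(Y)+\mu\, e(G_0)$. It suffices to show that $M\ge e(X)$.

*Case I: $a\le a'-g$.* Here $e(G_0)=a$. If $a\le R$ then $M=a\ge|S\cap D|\ge e(X)$. If $a>R$ then, by (1),
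$$M=(1-\mu)R+4fa\ge\ell+2fa\ge|S\cap D|\ge e(X).$$

*Case II: $a>a'-g$.* Here $M=(1-\mu)\min\{R,a\}+4fa'-\ell$. Applying (2) to $N\setminus S$ gives $|S\cap I|\ge g-4fa'-\ell$. By (8),
$$M-e(X)\ge(1-\mu)\min\{R,a\}+\big(g-|S\cap D|\big)-2\ell.$$
The first two terms are non-negative. If $a\ge R$, the first is at least $2\ell$. If $a<R$, then $|S\cap D|<R$, and the second is at least $g-R\ge2\ell$. ∎

**Theorem 3.4.** *For every choice of the hidden sets, $\mathcal A$ is an α-approximation for $\mathcal F$.*

**Proof.** The output satisfies (F1) or (F2). Consider the set $B$ after line 3. It satisfies $w(B)\ge w(G_0)$. It also satisfies $w(B)\ge w(X)$, by Lemma 3.3 if $w$ is $Z$-typical and by construction otherwise. We compare the output with each kind of feasible set.

A set of kind (F1) has at most $m+b$ main agents. Their weight is at most $\frac{m+b}{m-g}w(G_0)\le\alpha\, w(B)$, since ℓ is large. Its reserve agents weigh at most $w(U_k)$. A set of kind (F2) weighs at most $w(U_{k+d})$.

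For kind (F3), note that $w(U_t)\ge(t/z)\,w(Q)$ for $t\le z$. The output therefore weighs at least
$$\frac1\alpha\, w(B\cup U_k)+\Big(1-\frac1\alpha\Big)w(U_{k+d})\ \ge\ \frac{w(X)}\alpha+\frac{\alpha k+(\alpha-1)d}{\alpha z}\,w(Q)\ \ge\ \frac{w(X\cup Q)}\alpha.\qquad∎$$

### 3.4 Queries that are typical from both sides

We now show that a large set that is typical in both senses cannot be aligned with $Z$. This is where the classes $J$ and $D$ are needed. On the last profile, the raised agents cannot be told apart from $J$. A query that keeps $K$ but drops these agents violates (3). A query that keeps them contains too many members of $I$.

**Lemma 3.5.** *If $W$ is both $Z$-typical and $X$-typical, and $|W|\ge b/2$, then $|W\setminus Z|\ge|W|/24$ and $|W\cap Z|\ge|W|/24$.*

**Proof.** Note that $|W|\ge100g$, and hence $f|W|\ge25\ell$.

Suppose first that $|W\setminus Z|<|W|/24$. Since $|I|+|J|\le2g\le|W|/50$, one of $C$ and $K$ contains at least a third of $W$.

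*Case I: $|W\cap C|\ge|W|/3$.* By (5) and (1),
$$f|W|/6-\ell\le|W\cap D|\le f|W|/12+\ell.$$
Thus $f|W|\le24\ell$, a contradiction.

*Case II: $|W\cap K|\ge|W|/3$.* Then $|W|\le3h=3600g$ and $|W\cap K|\ge b/6=h/36$. Inequality (3) gives $|W\cap J|\ge R/72-\ell$, and then (6) gives $|W\cap P|\ge R/288-2\ell$. On the other hand, $P\subseteq I$, so (2) gives $|W\cap P|\le4f\cdot3600g+\ell=3601\ell$. Hence $R\le288\cdot3603\,\ell<2\cdot10^6\,\ell$, a contradiction.

Suppose next that $|W\cap Z|<|W|/24$. Since $|D|\le|W|/100$, we have $|W\cap O|\ge0.9|W|$. By (7) and (2),
$$0.3f|W|-\ell\le|W\cap I|\le f|W|/6+\ell.$$
Thus $f|W|\le15\ell$, again a contradiction. ∎

**Lemma 3.6.** *If $w$ is $X$-typical then $\mathcal A(w)=\mathcal A_X(w)$.*

**Proof.** This is immediate unless $w$ is also $Z$-typical, so assume that it is. We show that $w(Y)\le w(G)$. Lemma 3.3 then gives $w(X)\le w(G)$ as well, so both algorithms end line 3 with $B=G$.

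Fix a prefix $S$, let $T=N\setminus S$, and put
$$M=\tfrac{47}{48}\,e(G_0)+\tfrac1{96}\big(e(G_1)+e(G_2)\big).$$
The coefficients sum to 1, so it suffices to show that $M\ge e(Y)$. Recall that $e(Y)\le R$.

*Case I: $|S|\le b$.* Each of $G_0,G_1,G_2$ contains $S$, so $M=a\ge e(Y)$.

In the remaining cases $|S|>b$. We have $|G_i\cap S|=|S\cap N_i|+\min\{b,|S\setminus N_i|\}$ for $i\in\{1,2\}$, and therefore
$$|G_1\cap S|+|G_2\cap S|\ge|S|+b.\tag{9}$$

*Case II: $b<|S|\le m-g$.* By Lemma 3.5, $e(G_0)=a\ge|S|/24$. By (9), $e(G_1)+e(G_2)\ge-|S|$. Hence
$$M\ge\tfrac{47}{1152}|S|-\tfrac1{96}|S|\ge\tfrac b{48}\ge R.$$

*Case III: $|S|>m-g$.* Here $e(G_0)=a'-g$. Since $|S|=2m-|T|$ and $|Z\cap S|=m-a'$, inequality (9) gives $e(G_1)+e(G_2)\ge2a'+b-|T|$. Hence
$$M\ge a'-g+\tfrac1{96}(b-|T|).$$
If $|T|<b/2$, then $M\ge b/192-g=g/24\ge R$. Otherwise, Lemma 3.5 applied to $T$ gives $a'\ge|T|/24$, and so $M\ge b/96-g\ge R$. ∎

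Feasibility queries are easier to handle.

**Lemma 3.7.** *Every $Z$-typical subset of $X$ belongs to $\mathcal G$. Every $X$-typical member of $\mathcal Y$ belongs to $\mathcal G$.*

**Proof.** Let $W$ be such a set. In the first case $W\cap I=\emptyset$, so (4) gives $|W\cap C|\le2\ell/f$. In the second case $|W\cap D|\le R$, so (5) gives $|W\cap C|\le2(R+\ell)/f$. Either way, $|W\cap C|=O(\ell^2)$. Also, $W$ has at most $h+g+R=O(\ell^2)$ agents outside $C$. Hence $|W|\le m-g$. ∎

## 4 The Lower Bound

Consider a truthful transformation that makes at most $q\le e^{\ell/2}$ queries. We regard its output as one additional feasibility query. All probabilities below are over the hidden sets, the sequence $i_1,\dots,i_R$, and the coins of the transformation. Let $\delta=e^{-\ell/3}$.

### 4.1 What the transformation can find

Call a run *exceptional* if its output is not in $\mathcal F^\circ$, or if $|H\cap N_i|>0.6h$ for some $i$. For any other run, let $W$ be the set of main agents in the output. We assign the run the first of the following types that applies:

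- *reserve*, if $W=\emptyset$;
- *public*, if $W\in\mathcal G$;
- *type $Y$*, if $W\in\mathcal Y$;
- *type $X$*, otherwise. In this case $W\subseteq X$.

Let $\gamma_j$, $y_j$ and $x_j$ be the probabilities that the run on $v^j$ is public, of type $Y$, and of type $X$, respectively.

**Lemma 4.1.** *For every $j$, the run on $v^j$ is exceptional with probability at most δ. Moreover, $x_0\le\delta$ and $y_R\le\delta$.*

**Proof.** Each claim compares the real run with a simulated run that uses the same bids and coins. The simulated run is stopped after $q+1$ queries. The two runs coincide until some query receives different answers.

Call a set *lucky* if it has more than $k$ reserve agents and all of them lie in $Q$. Every member of $\mathcal F\setminus\mathcal F^\circ$ is lucky. A set chosen independently of $Q$ is lucky with probability at most $2^{-k}$.

For the first claim, simulate with $\mathcal A$ and $\mathcal F^\circ$. This run does not depend on $Q$. Except with probability $(q+1)2^{-k}$, it asks about no lucky set. In that event it coincides with the real run, and the output lies in $\mathcal F^\circ$. By Hoeffding's inequality [11], the probability that $|H\cap N_i|>0.6h$ for some $i$ is at most $2e^{-h/50}$. The two bounds sum to less than δ.

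For $x_0$, simulate on $v^0$ with $\mathcal A_Z$ and with the family obtained from $\mathcal F^\circ$ by deleting the option "is a subset of $X$" from (F1). This run is determined by $H$, $Z$ and the coins. Apply Lemma 3.2 to each of its queries. Except with probability
$$(q+1)\big(16me^{-\ell}+2^{-k}\big)\le\delta,$$
all queried vectors are $Z$-typical, all queried sets meet $N$ in a $Z$-typical set, and no queried set is lucky. In that event the real answers equal the simulated ones. For vectors this holds by the definition of $\mathcal A$, and for sets it holds by Lemma 3.7. The set of main agents in the output is then $Z$-typical, so by Lemma 3.7 the run is not of type $X$.

For $y_R$, simulate on $v^R$ with $\mathcal A_X$ and with the family obtained from $\mathcal F^\circ$ by deleting the option "is in $\mathcal Y$" from (F1). This run is determined by $K$, $X$, $J\cup P$ and the coins. Except with probability δ, all its queries are $X$-typical in the same sense, and none is lucky. By Lemmas 3.6 and 3.7, the real answers then equal the simulated ones, and the run is not of type $Y$. ∎

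### 4.2 Welfare and monotonicity

On every profile $v^j$, the set $X$ has value $m+h-2R=d+R$. The set $X\cup Q$ is feasible, so
$$\mathrm{OPT}(v^j)\ge d+R+z\ge V,\qquad\text{where } V=\alpha(k+d)+R-1.$$
Define $\epsilon_\ell=R/(4V)=\Theta(\ell^{-2})$.

In a run of type $Y$ on $v^j$, call an agent *discarded* if it belongs to $I\setminus\{i_1,\dots,i_j\}$ and is not served. Let $\tau_j$ be the expected number of discarded agents, where runs that are not of type $Y$ count as zero.

**Lemma 4.2.** *If the transformation has ratio $\alpha+\epsilon_\ell$, then for every $j$,*
$$5R\,y_j+R\,x_j-\frac g2\,\gamma_j-\tau_j\ \ge\ \frac R{2\alpha}.\tag{10}$$

**Proof.** We bound the welfare of each kind of run. A reserve run has welfare at most $k+d$. Every other non-exceptional run serves at most $k$ reserve agents, and we bound the value of its main agents.

- *Type $X$.* The value is at most $d+R$.
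- *Type $Y$.* All agents who bid 2 lie in $Z$. The value is therefore at most $m+h+j+R\le d+5R$, minus the number of discarded agents.
- *Public.* A set of at most $m-g$ agents has value at most $m-g+h+R$. Any other member of $\mathcal G$ has value at most $m+0.6h+R+2b$, which is smaller. Both bounds are at most $d+4R-g\le d-g/2$.

Exceptional runs contribute $O(\ell^3)\,\delta\le1$ to the expectation. Hence the expected welfare is at most $k+d+1$ plus the left side of (10).

On the other hand, the expected welfare is at least
$$\frac V{\alpha+\epsilon_\ell}\ \ge\ \frac V\alpha-\frac{V\epsilon_\ell}{\alpha}\ =\ k+d+\frac{R-1}\alpha-\frac R{4\alpha}\ \ge\ k+d+1+\frac R{2\alpha}.\qquad∎$$

**Lemma 4.3.** *For $0\le j<R$,*
$$y_{j+1}\ \ge\ y_j-\frac{\tau_j}{g-j}-\gamma_{j+1}-\delta.$$

**Proof.** Condition on the hidden sets, on $i_1,\dots,i_j$, and on the coins. This determines the run on $v^j$, while $i_{j+1}$ remains uniform among the other $g-j$ members of $I$. Hence $i_{j+1}$ is served on $v^j$ with probability at least $y_j-\tau_j/(g-j)$.

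Since $I\cap X=\emptyset$, this agent can be served on $v^{j+1}$ only in a run that is public, of type $Y$, or exceptional. That has probability at most $\gamma_{j+1}+y_{j+1}+\delta$.

The two profiles differ only in the bid of $i_{j+1}$. By Theorem 3.4, the transformation is truthful for every choice of the hidden sets. We apply Theorem 2.2 to each choice of the hidden sets and of the sequence, and take the average. ∎

**Proof of Theorem 2.3.** Suppose the transformation has ratio $\alpha+\epsilon_\ell$. Since $x_j+y_j\le1$, inequality (10) gives $\gamma_j\le10R/g$ and $\tau_j\le5R$ for all $j$. Together with $x_0\le\delta$, it also gives $y_0\ge1/(10\alpha)-\delta$.

As $g-j\ge g/2$, Lemma 4.3 yields $y_{j+1}\ge y_j-20R/g-\delta$. Summing over the $R$ steps and using $g\ge400\alpha R^2$, we obtain
$$y_R\ \ge\ \frac1{10\alpha}-\frac{20R^2}g-(R+1)\delta\ \ge\ \frac1{20\alpha}-(R+1)\delta.\tag{11}$$
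For large ℓ this exceeds δ, contradicting Lemma 4.1. Thus a ratio of $\alpha+\epsilon_\ell$ requires more than $e^{\ell/2}$ queries.

Given $n$ and ε, choose $\ell=\lfloor c'\min\{n^{1/3},\epsilon^{-1/2}\}\rfloor$. For a sufficiently small constant $c'=c'(\alpha)$, the instance has at most $n$ agents and $\epsilon\le\epsilon_\ell$. Pad it to exactly $n$ agents with agents who bid 1 and belong to no feasible set. All bids used in the proof lie in $\{1,2\}$, and the theorem follows. ∎

### 4.3 Consequences

Taking $\ell=\Theta(\log n)$ gives the bound for polynomial transformations.

**Corollary 4.4.** *For every α > 1, a truthful transformation that makes polynomially many queries has ratio $\alpha+\Omega(1/\log^2n)$. No truthful transformation attains ratio $\alpha+\epsilon$ with a number of queries polynomial in $n$ and $1/\epsilon$.*

**Approximate monotonicity.** Suppose that raising a bid may reduce the probability of service by up to $1/(40\alpha R)$. This subtracts at most $1/(40\alpha)$ from (11), and the contradiction remains. For transformations with a given polynomial query bound, the first statement of Corollary 4.4 therefore holds even if monotonicity may be violated by $c''/\log n$, for a sufficiently small constant $c''>0$.

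**Iterative packing.** The proof uses truthfulness only through monotonicity. Hence an arbitrary single-bin algorithm cannot efficiently be converted, as a black box, into a monotone one with the same ratio. The hypothesis that the framework of [6] places on its single-bin algorithm cannot be met for free, even before loser-independence is required.

## A A Tail Bound

**Lemma A.1.** *Let ξ be the size of the intersection of a fixed set with a uniformly random subset of prescribed size, and let $\mu=\mathbb E\,\xi$. Then $\Pr[\xi>2\mu+\ell]\le e^{-\ell}$ and $\Pr[\xi<\mu/2-\ell]\le e^{-\ell}$.*

**Proof.** Hoeffding [11, Theorem 4] showed that the expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement. Hence $\mathbb E\,e^{\theta\xi}\le\exp((e^\theta-1)\mu)$ for all real θ. Markov's inequality with $\theta=1$ bounds the first probability by $\exp((e-3)\mu-\ell)$. With $\theta=-1$, it bounds the second by $\exp((1/e-1/2)\mu-\ell)$. Both are at most $e^{-\ell}$. ∎
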